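\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}

\title{The generic rank of the Gauss equation via monotone chains}
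\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gauss equation expresses the curvature tensor of an $n$-dimensional submanifold of codimension $r$ as a quadratic function of its second fundamental form. We prove that, for all sufficiently large $n$ and in every codimension, the image of this quadratic map has the dimension predicted by counting parameters. This gives the exact least codimension $r_n$ in which the complex Gauss equation is generically solvable. We also show that a general second fundamental form is determined by its curvature, up to the orthogonal group, precisely when $r<r_n$. The proof bounds the dimension of invariant families of low-rank catalecticants and curvature tensors by means of monotone chains of matrix entries. In dual form, our results say that the pairwise products of general forms of degree $d$ in $n$ variables span a space of the expected dimension for all but finitely many pairs $(n,d)$.
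\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and guiding questions}

The first obstruction to an isometric immersion is algebraic. At a point of a submanifold $M^n\subseteq\R^{n+r}$, the second fundamental form is an $r$-tuple $H=(H_1,\dots,H_r)$ of symmetric bilinear forms. The Gauss equation says that the curvature tensor at that point is
\[
\gamma_r(H)(x,y,z,w)=\sum_{i=1}^r\bigl(H_i(x,z)H_i(y,w)-H_i(x,w)H_i(y,z)\bigr).
\]
Thus $\gamma_r$ is a quadratic map to the space $\cK_n$ of algebraic curvature tensors, which has dimension $n^2(n^2-1)/12$. Over $\C$, the closure of its image is the cone over the $r$-th secant variety of the variety of curvature tensors of hypersurfaces.

Put $e=\binom{n+1}{2}$. The image of $\gamma_r$ does not change once $r\geq e$, so we assume $r\leq e$. Since $\gamma_r$ is invariant under $\mathrm O(r)$, its image has dimension at most
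\begin{equation}\label{eq:expected}
\min\left\{re-\binom r2,\ \frac{n^2(n^2-1)}{12}\right\}.
\end{equation}
This count suggests that the Gauss equation becomes generically solvable in codimension
\begin{equation}\label{eq:rn}
r_n=\left\lceil\frac12\left(n^2+n+1-\sqrt{1+\tfrac13\,n(n+1)(n+2)(n+3)}\right)\right\rceil
\sim\frac{3-\sqrt3}{6}\,n^2 .
\end{equation}
Two questions arise. Is \eqref{eq:expected} the true dimension? In which codimensions does the curvature determine a general second fundamental form?

The first question also belongs to commutative algebra. By the dual form of Terracini's Lemma, it asks whether the multiplication map from $\Sym^2G$ to the space of quartics has maximal rank, where $G$ is a general space of $g=e-r$ quadrics in $n$ variables. The answer is negative for $(n,r)=(4,2)$. A tangent space estimate gives a positive answer when $2g+2\leq e$, but the critical value of $g$ is close to $e/\sqrt3$, beyond the reach of that estimate.

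Our main tool is a different bound for the dimension of a $\GL_n$-invariant family of low-rank matrices. We reveal the entries in a monomial order and record those that are transcendental over the earlier ones. Their number bounds the dimension from above, while a monotone chain of them bounds the rank from below; see Lemma~\ref{lem:free}. We apply this to the kernel of the multiplication map with one monomial order, and to functionals on quartics with another. The two estimates cover complementary ranges. Together they prove the Full Support Theorem, Theorem~\ref{thm:support}: near the critical value, a general relation among general quadrics involves all of them.

Both questions are then answered for all sufficiently large $n$. The image of $\gamma_r$ has dimension \eqref{eq:expected} for every $r$, and
\begin{align*}
\gamma_r\text{ is dominant}&\iff r\geq r_n,\\
\text{a general }H\text{ is determined by }\gamma_r(H)\text{ up to }\mathrm O(r)&\iff r<r_n;
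\end{align*}
see Theorem~\ref{thm:main}. We also prove that products of general forms of degree $d$ have maximal rank for all but finitely many $(n,d)$; see Theorem~\ref{thm:products}. The proof for quadrics passes to a limit in $n$. We do not compute a threshold, and we do not decide the finitely many dimensions below it.

\subsection{Previous work}

Allendoerfer's theorem on the type number \cite{All} gives generic uniqueness for the Gauss equation when $r\leq n/3$. Berger, Bryant and Griffiths \cite{BBG} studied $\gamma_r$ systematically. In large dimension they obtained generic uniqueness for $r\leq n$ and solvability for $r\geq\binom{n-1}{2}+2$. Agaoka investigated the image of $\gamma_r$ and the linearized Gauss equation \cite{Aga85,Aga89}. For decompositions of curvature tensors into signed sums of hypersurface tensors, see Fiedler \cite{Fie} and D\'iaz-Ramos and Garc\'ia-R\'io \cite{DG}, who showed that $n(n+1)/2$ summands suffice. To our knowledge, these results left the exact thresholds for solvability and uniqueness undetermined in large dimension.

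On the algebraic side, Boij and Conca \cite{BC} asked for the Hilbert function of the subalgebra generated by general forms of one degree, in analogy with Fr\"oberg's conjecture for ideals. They observed the unexpected behaviour of eight quadrics in four variables. Theorem~\ref{thm:products} answers their question in degree two outside a finite set of cases.

We use several existing ideas. Stratifying an incidence variety by rank is the method of Hochster and Laksov \cite{HL}; see also \cite{BDL}. Lemma~\ref{lem:contact} is a version of the contact locus argument of Terracini and of Chiantini and Ciliberto \cite{CC}, and the passage from tangency to uniqueness follows Chiantini and Ottaviani \cite{CO}. Lemma~\ref{lem:free} adapts to transcendence bases the Borel-fixedness of generic initial ideals \cite{Gal} and the diagonal leading terms of minors \cite{Stu}.

\subsection{Organization of the paper}

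Section~\ref{sec:prelim} translates the problem into one about products of quadrics and describes the support of a general relation. Section~\ref{sec:free} introduces free entries and their limit shapes, and Section~\ref{sec:estimates} derives three dimension estimates from them. Section~\ref{sec:higher} treats the easier case of forms of degree at least three. Section~\ref{sec:gauss} proves the Full Support Theorem and the main results.

\section{Curvature tensors, quadrics, and catalecticants}\label{sec:prelim}

We work over $\C$. Let $S=\C[x_1,\dots,x_n]$, with graded pieces $S_j$, and put
\[
e=\dim S_2,\qquad N=\dim S_4,\qquad \alpha=1/\sqrt3=0.57735\ldots
\]
For subspaces $A,B\subseteq S_2$, we write $A\odot B\subseteq\Sym^2S_2$ for their symmetric product and $AB\subseteq S_4$ for the span of their products in $S$. Let $g_n$ be the largest integer with $\binom{g_n+1}{2}\leq N$. Then $r_n=e-g_n$, and
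\[
N/e^2\longrightarrow 1/6,\qquad g_n/e\longrightarrow\alpha\qquad(n\to\infty).
\]

\subsection{The dual form of the Gauss equation}

\begin{definition}
Let $\mu:\Sym^2S_2\to S_4$ be multiplication and let $\cQ=\ker\mu$. For $G\subseteq S_2$, let $\mu_G$ be the restriction of $\mu$ to $\Sym^2G$, and let $\cQ_G=\ker\mu_G$. The \emph{support} of $Q\in\cQ$ is the smallest subspace $P\subseteq S_2$ with $Q\in\Sym^2P$. Its dimension is the rank of $Q$.
\end{definition}

Identify symmetric bilinear forms on $S_1$ with elements of $S_2^*$. There is a linear map $\Gamma:\Sym^2S_2^*\to\cK_n$ such that $\gamma_r(H)=\Gamma(\sum H_i\odot H_i)$. It is surjective, because it is nonzero and equivariant and $\cK_n$ is an irreducible $\GL_n$-module. Its kernel contains the squares of the forms of rank one, and these span $\mu^*(S_4^*)$. Since $\dim\cK_n=\binom{e+1}{2}-N$, the kernel equals $\mu^*(S_4^*)$. Hence $\Gamma$ identifies $\cK_n$ with $\cQ^*$.

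\begin{lemma}[Duality]\label{lem:duality}
Let $H_1,\dots,H_r$ be a basis of $F\subseteq S_2^*$, and let $G=F^\perp\subseteq S_2$. The image of the differential of $\gamma_r$ at $H$ is $\Gamma(F\odot S_2^*)$, and its annihilator in $\cQ$ is $\cQ_G$. The differential has rank \eqref{eq:expected} if and only if $\mu_G$ has maximal rank.
\end{lemma}

\begin{proof}
The differential sends $\dot H$ to $2\Gamma(\sum H_i\odot\dot H_i)$, and the annihilator of $F\odot S_2^*$ in $\Sym^2S_2$ is $\Sym^2G$. The rank is therefore $\binom{e+1}{2}-N-\dim\cQ_G$. The last assertion follows from $\binom{e+1}{2}-\dim\Sym^2G=re-\binom r2$.
\end{proof}

\begin{example}[A defective case; cf.\ \cite{Aga85,BC}]
Let $n=4$ and $r=2$. A general pencil $F$ is diagonal in some basis, so $G$ contains $x_ix_j$ for all $i\neq j$. The three factorizations of $x_1x_2x_3x_4$ give $\dim\cQ_G\geq2$, whereas the expected value is $36-35=1$. Some restriction on $n$ is therefore necessary.
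\end{example}

\subsection{Catalecticants and general subspaces}

\begin{lemma}\label{lem:schubert}
Let $\eta$ be a symmetric bilinear form of rank $\rho$ on a vector space $W$, with kernel $K$. For $G\in\Gr(g,W)$, let $t=\dim G/(G\cap K)$ and let $s$ be the rank of $\eta|_G$. Then $2t-s\leq\rho$. The locus of subspaces with given $(t,s)$, if nonempty, has codimension
\[
(g-t)(\rho-t)+\binom{t-s+1}{2}.
\]
\end{lemma}

\begin{proof}
The image $\overline G$ of $G$ in $W/K$ has a radical of dimension $t-s$. This radical lies in $\overline G^\perp$, which has dimension $\rho-t$. Hence $2t-s\leq\rho$.

The locus with given $t$ has codimension $(g-t)(\rho-t)$, and it is a fibre bundle over $\Gr(t,W/K)$. The map sending $t$ independent vectors of $W/K$ to their Gram matrix is a submersion. Finally, symmetric $t\times t$ matrices of rank $s$ have codimension $\binom{t-s+1}{2}$.
\end{proof}

A functional $h\in S_4^*$ defines the \emph{catalecticant} form $(u,v)\mapsto h(uv)$ on $S_2$. By the rank of $h$ we mean the rank of this form. Let $C_\rho\subseteq S_4^*$ be the locus of rank at most $\rho$. When $G$ is given, we write $t(h)$ and $s(h)$ for the invariants of Lemma~\ref{lem:schubert}.

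\begin{corollary}\label{cor:count}
Let $G\in\Gr(g,S_2)$ be general. For every $h\in S_4^*$, with rank $\rho$ and invariants $t,s$, one has
\[
(g-t)(\rho-t)+\binom{t-s+1}{2}\leq\dim C_\rho .
\]
\end{corollary}

\begin{proof}
For each of the finitely many triples $(\rho,t,s)$ that violate the inequality, the pairs $(G,h)$ with these invariants form a set of dimension less than $\dim\Gr(g,S_2)$.
\end{proof}

\subsection{The support of a general relation}

Fix $g$ such that $\cQ_G\neq0$ for general $G\in\Gr(g,S_2)$. Over the open set where $\dim\cQ_G$ is minimal, the pairs $(G,Q)$ with $Q\in\cQ_G$ form a vector bundle $\cY$. Let $Y\subseteq\cQ$ be the closure of its image. It is irreducible and $\GL_n$-stable.

\begin{lemma}[Contact Lemma]\label{lem:contact}
Let $(G,Q)\in\cY$ be general. Write $Q=\sum_{i=1}^pf_i\odot f_i$, where $f_1,\dots,f_p$ is a basis of the support $P$. Then:
\begin{enumerate}
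\item $\dim Y\geq p(e-g)$;
\item every element of $\cQ\cap(P\odot S_2+\Sym^2G)$ is the derivative of $Q$ along a curve in $\cY$;
\item multiplication $\Sym^2(G/P)\to S_4/PS_2$ is injective;
\item $PS_2=PG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $\cY$ over $Q$ consists of subspaces containing $P$. Its dimension is at most $(g-p)(e-g)$, which gives (1).

A tangent vector to $\cY$ is a pair $(\varphi,\dot Q)\in\Hom(G,S_2/G)\times\cQ$ satisfying
\begin{equation}\label{eq:tangent}
\dot Q\equiv2\sum_i f_i\odot\varphi(f_i)\pmod{\Sym^2G}.
\end{equation}
Since $\cY$ is a vector bundle with fibre $\cQ_G$, every $\varphi$ occurs, and every solution of \eqref{eq:tangent} is a tangent vector. This gives (2). Applying $\mu$ to \eqref{eq:tangent}, with $\varphi$ arbitrary, gives $PS_2\subseteq G^2$.

All elements of $Y$ have rank at most $p$. The tangent space at $Q$ to the locus of rank $p$ is $P\odot S_2$. Hence (2) implies
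\[
\cQ\cap(P\odot S_2+\Sym^2G)\subseteq P\odot S_2 .
\]
It follows that an element of $\Sym^2G$ mapped by $\mu$ into $PS_2$ lies in $(P\odot S_2)\cap\Sym^2G=P\odot G$. This is (3), and together with $PS_2\subseteq G^2$ it gives (4).
\end{proof}

\section{Free entries and monotone chains}\label{sec:free}

Let $E$ be a vector space with basis $x_1,\dots,x_n$. We say that a symmetric bilinear form $\eta$ on $\Sym^2E$ has \emph{quartic type} if $\eta(ab,cd)$ is totally symmetric in $a,b,c,d\in E$. We say that it has \emph{curvature type} if
\begin{equation}\label{eq:bianchi}
\eta(ab,cd)+\eta(ac,bd)+\eta(ad,bc)=0 .
\end{equation}
For $E=S_1$, the forms of quartic type are the catalecticants. For $E=S_1^*$, the forms of curvature type are the elements of $\cQ$, because \eqref{eq:bianchi} is the polarization of $\eta(a^2,a^2)=0$.

Let $M$ be the space of forms of one of these two types. An \emph{invariant family} is an irreducible closed $\GL(E)$-stable subvariety $Z\subseteq M$. It has \emph{rank at most $\rho$} if all its members do. The variety $Y$ and the irreducible components of $C_\rho$ are examples.

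\subsection{Free entries}

Fix an invariant family $Z$ and a monomial order with $x_1<\dots<x_n$. For quadratic monomials $u,v$, let $[u|v]\in M^*$ be the function $\eta\mapsto\eta(u,v)$. For a quartic monomial $m$, the entries $[u|v]$ with $uv=m$ span a weight space $M_m^*$ of $M^*$. Let $L_m\subseteq\C(Z)$ be the field generated by the spaces $M^*_{m'}$ with $m'<m$.

\begin{definition}
An element of $M_m^*$ is \emph{free} if its restriction to $Z$ is transcendental over $L_m$. A quadruple $(i,a;j,b)$ is free if $[x_ix_a|x_jx_b]$ is free. A \emph{chain of length $k$} is a sequence of free entries $[u_1|v_1],\dots,[u_k|v_k]$ with $u_1<\dots<u_k$ and $v_1<\dots<v_k$.
\end{definition}

We compare quadruples coordinate by coordinate.

\begin{lemma}[Chain Lemma]\label{lem:free}
Let $Z$ be an invariant family of rank at most $\rho$.
\begin{enumerate}
\item Choose a spanning set in each $M_m^*$. Then $\dim Z$ is at most the total number of free elements in these sets.
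\item If $\tau$ is a free quadruple and $\tau'\leq\tau$ has distinct coordinates, then $\tau'$ is free. For quartic type, the coordinates need not be distinct.
\item Every chain has length at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from the additivity of transcendence degree along the tower of fields $L_m$.

For (2), let $J_m\subseteq M^*_m$ be the subspace of elements that are algebraic over $L_m$, and let $J=\bigoplus J_m$. For $l>k$, the element $D=x_l\,\partial/\partial x_k$ of $\mathfrak{gl}(E)$ acts on $\C(Z)$ as a derivation. It kills $M_m^*$ if $x_k\nmid m$. Otherwise it maps $M_m^*$ to $M^*_{m^+}$, where $m^+=mx_l/x_k>m$.

In the latter case, let $\lambda\in J_m$. Differentiating its minimal polynomial over $L_m$ shows that $D\lambda$ belongs to the field generated by $L_m$, by $\lambda$, and by the spaces $DM^*_{m'}$ with $m'<m$. Since the order is a monomial order, this field lies in $L_{m^+}$. Hence $DJ\subseteq J$.

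The space $J$ is also stable under the diagonal torus. It is therefore stable under the connected group of triangular substitutions $x_k\mapsto\sum_{l\geq k}c_{kl}x_l$, and, by continuity, under the singular ones as well. If $\tau'$ has distinct coordinates, one such substitution takes its entry to the entry of $\tau$. So if $\tau'$ were not free, $\tau$ would not be free. For quartic type we have $M^*=\Sym^4E$, and $Dm$ is a nonzero multiple of $m^+$. In that case the coordinates can be raised one at a time, whether or not they are distinct.

For (3), let $\Delta_k=\det([u_i|v_j])_{i,j\leq k}$ and $\Delta_0=1$. Every entry of this matrix other than $[u_k|v_k]$ belongs to $L_{u_kv_k}$. Thus
\[
\Delta_k\in\Delta_{k-1}[u_k|v_k]+L_{u_kv_k},\qquad \Delta_{k-1}\in L_{u_kv_k}.
\]
By induction, $\Delta_k\neq0$ in $\C(Z)$. Hence $k\leq\rho$.
\end{proof}

\subsection{Limit shapes}

A subset $\Omega\subseteq(0,1)^4$ is a \emph{lower set} if it contains every point of $(0,1)^4$ that lies below one of its points.

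\begin{lemma}\label{lem:limit}
Consider a sequence of invariant families of one type, with $n\to\infty$, each equipped with a monomial order. After passing to a subsequence, there is an open lower set $\Omega\subseteq(0,1)^4$, invariant under $(y_1,y_2;y_3,y_4)\mapsto(y_3,y_4;y_1,y_2)$, with the following properties.
\begin{enumerate}
\item If $C\subseteq\Omega$ is compact and $n$ is large, every quadruple with distinct coordinates lying below a point of $nC$ is free.
\item For every polytope $\Pi\subseteq[0,1]^4$, the number of free quadruples in $n\Pi$ is at most $(\vol(\Omega\cap\Pi)+o(1))n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set of $y\in[0,1]^4$ such that $ny$ lies below a free quadruple. By a diagonal argument, we may assume that each rational point $q\in(0,1)^4$ is either eventually in $\Omega_n$ or eventually outside it. Let $\Omega$ be the union of the boxes $\prod_i(0,q_i)$ over the points $q$ of the first kind. The symmetry follows from $[u|v]=[v|u]$. A compact subset of $\Omega$ is covered by finitely many boxes, so (1) follows from Lemma~\ref{lem:free}(2).

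A point of $(0,1)^4\setminus\overline\Omega$ lies strictly above a rational point of the second kind. It therefore has a neighbourhood that eventually misses $\Omega_n$. Inside the open cube, the boundary of $\Omega$ meets each line of direction $(1,1,1,1)$ at most once, so it has measure zero. Exhausting $(0,1)^4\setminus\overline\Omega$ by finite unions of closed boxes gives (2).
\end{proof}

\section{Dimension estimates for invariant families}\label{sec:estimates}

We use two monomial orders. In the \emph{lexicographic order}, largest indices are compared first. The monomial $x_jx_a$, with $a\leq j$, then has position $\binom j2+a$ among the quadratic monomials. In the \emph{sum order}, monomials are compared by the sum of their indices, and ties are broken lexicographically.

\subsection{Catalecticants of small rank}

\begin{proposition}\label{prop:small}
For all $n$ and $\rho$, one has
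\[
\dim C_\rho\leq n\rho^3
\qquad\text{and}\qquad
\dim C_\rho\leq\left(\frac{(n+2)^2}{8}+n\right)\rho=\left(\frac14+o(1)\right)e\rho .
\]
\end{proposition}

\begin{proof}
Let $Z$ be a component of $C_\rho$, with the lexicographic order. By Lemma~\ref{lem:free}(1), it suffices to count the free monomials $m=x_ix_jx_ax_b$, where $i\geq j\geq a\geq b$. If $m$ is free, the entries $[x_kx_1|x_kx_1]$ with $k\leq j$ form a chain. Hence $j\leq\rho$, which gives the first bound.

Regard a free entry $[u|v]$, with $u\leq v$, as the interval from the position of $u$ to the position of $v$. By Mirsky's theorem \cite{Mir}, a finite poset with no chain of $\rho+1$ elements is a union of $\rho$ antichains. The free entries therefore split into $\rho$ families, each totally ordered by inclusion of intervals. In particular, the intervals in one family have distinct lengths.

To a free monomial with $i=j$, assign the entry $[x_jx_b|x_jx_a]$. This assignment is injective, and the interval has length less than $n$. Each family receives at most $n$ such monomials.

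To a free monomial with $i>j$, assign
\[
[x_jx_b|x_jx_a]\quad\text{if }a-b\leq j/2,
\qquad
[x_jx_a|x_{j+1}x_b]\quad\text{otherwise}.
\]
The assigned entry is free by Lemma~\ref{lem:free}(2). Its length is $a-b$ in the first case and $j-(a-b)$ in the second, so it is at most $j/2$. The entry determines $(j,a,b)$, and hence receives at most $n-j$ monomials.

In a given family, take the longest interval that receives a monomial of this second kind, and let $j$ be its parameter. The family contains at most $j/2+1$ such intervals. All of them lie inside the longest one, so their parameters are at least $j$. The family thus receives at most $(j/2+1)(n-j)\leq(n+2)^2/8$ monomials of the second kind.
\end{proof}

\subsection{Catalecticants of large rank}

Define
\[
\Phi(x)=
\begin{cases}
(3-\sqrt3)\,x,&0\leq x\leq\alpha,\\[2pt]
1-\frac32(1-x)^2,&\alpha\leq x\leq1 .
\end{cases}
\]
The line is tangent to the parabola at $x=\alpha$. Hence $\Phi$ is concave and increasing, and $\Phi(x)\geq1-\frac32(1-x)^2$ on $[0,1]$.

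\begin{proposition}\label{prop:quartic}
If $n\to\infty$ along a sequence and $\rho/e\to x$, then $\limsup\,(\dim C_\rho)/N\leq\Phi(x)$.
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the upper limit. Take components of maximal dimension, with the sum order, and let $\Omega$ be a limit shape. Each squarefree monomial corresponds to $24$ quadruples, and there are $O(n^3)$ other monomials. By Lemmas~\ref{lem:free}(1) and~\ref{lem:limit}(2), it suffices to prove that $\vol\Omega\leq\Phi(x)$.

Put $w(c)=\min\{c,1-c\}$. For $A,B\in[0,1)$, consider the path
\[
y(c,A,B)=\bigl(c+Aw(c),\,c-Aw(c);\ c+Bw(c),\,c-Bw(c)\bigr),\qquad0<c<1 .
\]
Every coordinate increases with $c$. Hence $y(c,A,B)\in\Omega$ exactly when $c<c^*$, for some $c^*=c^*(A,B)\in[0,1]$. Below, $\EE$ denotes the average over $(A,B)\in[0,1)^2$.

\emph{The rank.} List the quadratic monomials as $u_1<\dots<u_e$, and put $L=\lfloor n^{3/2}\rfloor$. For each fixed $l$, the free entries of the form $[u_k|u_{k+l}]$ form a chain. So, if $k\in\{1,\dots,e-L\}$ and $l\in\{1,\dots,L\}$ are independent and uniform, then $[u_k|u_{k+l}]$ is free with probability at most $\rho/(e-L)$.

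Write each quadratic monomial with its larger index first, and call the sum of its indices its level. After division by $n$, the indices of $u_k$ are asymptotically uniform on a triangle. In the coordinates $(c+Aw,c-Aw)$, this distribution has density $4w(c)\,dc\,dA$. When $c$ stays away from $0$ and $1$, all nearby levels have size of order $n$. Apart from $O(n)$ monomials, the $L$ successors of $u_k$ then fill $O(\sqrt n)$ complete levels adjacent to that of $u_k$. Thus the rescaled quadruple of $[u_k|u_{k+l}]$ converges in distribution to $y(c,A,B)$, where $c$ has density $4w(c)$, the variables $A,B$ are uniform, and all three are independent. Its coordinates are distinct with probability tending to one. Applying Lemma~\ref{lem:limit}(1) to relatively compact open subsets of $\Omega$, we obtain
\begin{equation}\label{eq:U}
\EE\,U(c^*)\leq x,\qquad U(c)=\int_0^c4w(\xi)\,d\xi .
\end{equation}

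\emph{The volume.} The set $\Omega$ is invariant under all permutations of the coordinates. Split its part with $y_1\geq y_2\geq y_3\geq y_4$ into $\Omega^+$, where $y_1+y_4\geq y_2+y_3$, and the remainder $\Omega^-$. Put
\[
\Theta=\{(c,a,b)\mid 0\leq b\leq a,\ (c+a,c+b,c-b,c-a)\in\Omega\}.
\]
Since $\Omega$ is a lower set, each point of $\Omega^+$ has the first of the following forms, and each point of $\Omega^-$ has both the second and the third, always with $(c,a,b)\in\Theta$:
\begin{align*}
&(c+a+\sigma,\ c+b,\ c-b,\ c-a),&&0\leq\sigma\leq1-c-a,\\
&(c+a,\ c+b,\ c-b+\sigma,\ c-a),&&0\leq\sigma\leq2b,\\
&(c+a,\ c+b+\sigma,\ c-b+\sigma,\ c-a),&&0\leq\sigma\leq a-b .
\end{align*}
The Jacobians have absolute values $2$, $2$ and $4$. Consequently,
\[
\vol\Omega^+\leq\int_\Theta2(1-c-a),\qquad
\vol\Omega^-\leq\int_\Theta4b,\qquad
\vol\Omega^-\leq\int_\Theta4(a-b).
\]
Adding the first bound to the average of the other two gives
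\begin{equation}\label{eq:W}
\vol\Omega\leq48\int_\Theta(1-c)=\EE\,W(c^*),\qquad W(c)=\int_0^c24\,w(\xi)^2(1-\xi)\,d\xi .
\end{equation}

\emph{Comparison.} For $c\leq\frac12$, we have $U=2c^2\leq\frac12$ and $W=8c^3-6c^4\leq\frac54U\leq\Phi(U)$. For $c\geq\frac12$, we have $U=1-2(1-c)^2$ and
\[
W=1-6(1-c)^4=1-\tfrac32(1-U)^2\leq\Phi(U).
\]
Jensen's inequality, together with \eqref{eq:U} and \eqref{eq:W}, now gives $\vol\Omega\leq\Phi(x)$.
\end{proof}

\subsection{Forms of curvature type}

We begin with an inequality in one variable.

\begin{lemma}[A numerical inequality]\label{lem:calculus}
Let $\theta:(0,1)\to[0,1]$ be nonincreasing, and let $f(\xi)=\min\{\xi,\theta(\xi)\}$. If $m=\int_0^1f$ satisfies $0<m\leq0.1325$, then
\[
\int_0^1\xi(1-\xi)f(\xi)\,d\xi<\frac{1-\alpha}{2}\,m .
\]
\end{lemma}

\begin{proof}
Put $I=\int_0^1(\xi-\frac12)^2f(\xi)\,d\xi$ and $\beta=\frac\alpha2-\frac14=0.038675\ldots$ The claim is equivalent to $I>\beta m$.

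Let $\delta=\sup f$ and $u=\frac12-\delta$. For $0<y<\delta$, the set $\{f>y\}$ is an interval with left endpoint $y$. Write its right endpoint as $\frac12+b(y)$. This endpoint is at least $\delta$, because the intervals are nested, so $b(y)\geq-u$. Integrating over these intervals gives
\[
m=\int_0^\delta b+\frac18-\frac{u^2}{2},\qquad
I=\int_0^\delta\frac{b^3}{3}+\frac1{192}-\frac{u^4}{12}.
\]

Suppose that $u\leq0$. Then $b\geq0$, and $m\geq\delta^2/2$ gives $|u|<0.02$. Hence $I>0.0052>\beta m$.

Suppose that $u>0$. We have
\[
\frac{b^3}{3}-\frac{u^2b}{4}+\frac{u^3}{12}=\frac13(b+u)\Bigl(b-\frac u2\Bigr)^2\geq0 .
\]
Integration gives $I\geq\frac{u^2}{4}m+\psi(u)$, where
\[
\psi(u)=\frac1{192}-\frac{u^2}{32}-\frac{u^3}{24}+\frac{u^4}{8}
=\frac{(1-2u)^2(1+4u+6u^2)}{192}\geq0 .
\]
This proves the claim if $u^2/4>\beta$. Otherwise, $m\leq0.1325$ gives
\[
I-\beta m\geq\Bigl(\frac1{192}-0.1325\,\beta\Bigr)+q(u),\qquad
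q(u)=u^2\Bigl(0.001875-\frac u{24}+\frac{u^2}{8}\Bigr).
\]
The constant term exceeds $0.00008$. The second factor of $q$ is at least $0.001875-\frac1{288}>-0.0016$, so $q(u)>-0.00008$ for $u\leq0.22$. For $u\geq0.22$, the derivative $q'(u)=\frac u2(u^2-\frac u4+0.0075)$ is positive. Hence $I-\beta m>0$ in all cases.
\end{proof}

\begin{proposition}\label{prop:curvature}
Consider a sequence of invariant families $Z$ of curvature type and rank at most $\rho$, with $n\to\infty$ and $\rho/e\to x\in(0,0.265]$. Then
\[
\limsup\frac{\dim Z}{\rho e}<1-\alpha .
\]
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the upper limit. Use the lexicographic order, and let $\Omega$ be a limit shape. Put
\[
\theta(\xi)=\sup\{a\mid(\xi,a;\xi,a/2)\in\Omega\},\qquad f(\xi)=\min\{\xi,\theta(\xi)\},
\]
where the supremum of the empty set is $0$. The function $\theta$ is nonincreasing.

\emph{The dimension.} For $i>j>a>b$, relation \eqref{eq:bianchi} shows that the weight space of $x_ix_jx_ax_b$ is spanned by $[x_ix_a|x_jx_b]$ and $[x_ix_b|x_jx_a]$. The remaining weight spaces have total dimension $O(n^3)$. By Lemmas~\ref{lem:free}(1) and~\ref{lem:limit}(2),
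\[
\limsup\frac{\dim Z}{n^4}
\leq\vol\{y\in\Omega\mid y_1>y_3>\max(y_2,y_4)\}
\leq\int_0^1(1-\xi)\operatorname{area}(T_\xi)\,d\xi,
\]
where $T_\xi=\{(a,b)\in(0,\xi)^2\mid(\xi,a;\xi,b)\in\Omega\}$.

Write $f=f(\xi)$. By the definition of $\theta$, the set $T_\xi$ misses the rectangle $(f,\xi)\times(f/2,\xi)$. By symmetry, it also misses the mirror image. The union of these rectangles has area
\[
2(\xi-f)(\xi-f/2)-(\xi-f)^2=\xi(\xi-f).
\]
Hence $\operatorname{area}(T_\xi)\leq\xi f(\xi)$, and
\begin{equation}\label{eq:dimcurv}
\limsup\frac{\dim Z}{n^4}\leq\int_0^1\xi(1-\xi)f(\xi)\,d\xi .
\end{equation}

\emph{The rank.} Fix $0<\xi_1<\xi_2<1$ and $0<a<\min\{\xi_1,\theta(\xi_2)\}$, and put $k=\lfloor an/2\rfloor$. For each integer $j$ with $\xi_1n\leq j<\xi_2n-2$, in increasing order, list
\[
[x_jx_l\,|\,x_{j+1}x_{k+l}]\quad(1\leq l\leq k),
\qquad\text{and then}\qquad
[x_jx_{k+l}\,|\,x_{j+2}x_l]\quad(1\leq l\leq k).
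\]
Both the row monomials and the column monomials increase strictly. Each quadruple has distinct coordinates and lies below $n(\xi_2,a/2;\xi_2,a)$ or below $n(\xi_2,a;\xi_2,a/2)$. By Lemma~\ref{lem:limit}(1), for large $n$ we obtain a chain of length $a(\xi_2-\xi_1)n^2-O(n)$.

Chains attached to finitely many disjoint intervals $[\xi_1,\xi_2)$ can be concatenated. Since $\theta$ is monotone, the sums $\sum(\xi_{i+1}-\xi_i)\min\{\xi_i,\theta(\xi_{i+1})\}$ approach $\int f$ as the partition is refined. Lemma~\ref{lem:free}(3) therefore gives
\[
\int_0^1f\leq\lim\frac{\rho}{n^2}=\frac x2\leq0.1325 .
\]
By Lemma~\ref{lem:calculus}, the right side of \eqref{eq:dimcurv} is less than $(1-\alpha)x/4$. The same holds trivially if $\int f=0$. Since $\rho e/n^4\to x/4$, the proposition follows.
\end{proof}

\section{Products of forms of higher degree}\label{sec:higher}

In this section only, $e=\dim S_d$ and $N=\dim S_{2d}$. For $G\subseteq S_d$, we write $\mu_G:\Sym^2G\to S_{2d}$ for multiplication.

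\begin{lemma}\label{lem:urn}
Every subspace $K\subseteq S_d$ satisfies $\dim K^2\geq N(\dim K/e)^2$.
\end{lemma}

\begin{proof}
Passing to initial spaces, we may assume that $K$ is spanned by monomials. We use the classical Dirichlet description of P\'olya's urn. Choose a probability vector $\pi$ on the variables uniformly at random, and draw $2d$ variables independently according to $\pi$. The product of any fixed $j$ of the draws is a uniformly distributed monomial of degree $j$. Let $u$ and $v$ be the products of the first and last $d$ draws. Then
\[
\frac{\dim K^2}{N}\geq\Pr(u\in K,\ v\in K)=\EE\bigl[\Pr(u\in K\mid\pi)^2\bigr]\geq\Bigl(\frac{\dim K}{e}\Bigr)^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:half}
If $2g+2\leq e$, then $\mu_G$ has maximal rank for general $G\in\Gr(g,S_d)$.
\end{proposition}

\begin{proof}
Suppose that the general kernel and cokernel have dimensions $\delta\geq1$ and $c\geq1$, so that $\binom{g+1}{2}-\delta=N-c$. The pairs $(G,h)$ with $G$ general and $h\in(G^2)^\perp$ form an irreducible variety of dimension $\dim\Gr(g,S_d)+c$. Let $Z$ be the closure of its image in $S_{2d}^*$. At a general pair, let $\rho$ and $K$ be the rank and kernel of $(u,v)\mapsto h(uv)$, and let $t=\dim G/(G\cap K)$. Lemma~\ref{lem:schubert}, with $s=0$, gives
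\[
\dim Z\geq c+(g-t)(\rho-t)+\binom{t+1}{2}.
\]
The tangent space to $Z$ at $h$ annihilates $K^2$. With $a=g-t$ and $b=\rho/2-t\geq0$, we obtain
\[
0\leq\dim K^2\leq N-\dim Z\leq\binom{a+1}{2}-2ab-\delta .
\]
This forces $a\geq1$ and $b<a$. Since $a-b=g-\rho/2$, it follows that
\[
\binom{a+1}{2}-2ab\leq\frac{(a-b)(a-b+1)}{2}\leq\binom{g+1}{2}\Bigl(1-\frac{\rho}{2g+2}\Bigr)^2 .
\]
Therefore $\dim K^2\leq(N-c)\bigl(1-\frac{\rho}{2g+2}\bigr)^2<N(1-\rho/e)^2$, contrary to Lemma~\ref{lem:urn}.
\end{proof}

\begin{corollary}\label{cor:higher}
Suppose that $(n,d)$ is at least one of
\[
(8,3),\quad(5,4),\quad(4,5),\quad(3,7),\quad(2,19)
\]
in both coordinates. Then $\mu_G$ has maximal rank for a general $G\subseteq S_d$ of any dimension.
\end{corollary}

\begin{proof}
If $8N\leq(e-1)(e-3)$, then $g=\lfloor e/2\rfloor-1$ satisfies $\binom{g+1}{2}\geq N$. Proposition~\ref{prop:half} then gives maximal rank up to this value of $g$, and surjectivity from it onwards. The inequality holds for the five listed pairs, where $(e,N)$ equals $(120,1716)$, $(70,495)$, $(56,286)$, $(36,120)$ and $(20,39)$. It persists as $n$ or $d$ grows, because both $e$ and
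\[
\frac{e^2}{N}=\prod_{i=1}^{n-1}\Bigl(1+\frac{d^2}{i(2d+i)}\Bigr)
\]
increase.
\end{proof}

\section{The Gauss equation in large dimension}\label{sec:gauss}

We return to the notation of Section~\ref{sec:prelim}. In the first two subsections, $g\in\{g_n,g_n+1\}$ and $G\in\Gr(g,S_2)$ is general. In particular, $g/e\to\alpha$.

\subsection{Two complementary rank bounds}

\begin{proposition}[Relations have large support]\label{prop:kernel}
Let $n$ be sufficiently large. If $\cQ_G\neq0$, then a general $Q\in\cQ_G$ has rank $p>0.265\,e$.
\end{proposition}

\begin{proof}
Let $P$ be the support of $Q$, and put $b=\lfloor n/10\rfloor$. We first show that $p>\binom{b+1}{2}$.

The quadrics of rank less than $2b$ form a cone of codimension $(0.64+o(1))e>g$ in $S_2$. Hence every nonzero $f\in G$ has rank at least $2b$. By Lemma~\ref{lem:schubert}, the $b$-dimensional subspaces of $S_1^*$ on which $f$ vanishes have codimension at least
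\[
\min_{0\leq t\leq b}\left\{(b-t)(2b-t)+\binom{t+1}{2}\right\}=\binom{b+1}{2}.
\]
If $p\leq\binom{b+1}{2}$, then no nonzero element of $P$ vanishes on a general $b$-dimensional subspace. Choose coordinates in which this subspace is $x_{b+1}=\dots=x_n=0$. Multiplication
\[
P\otimes\C[x_{b+1},\dots,x_n]_2\longrightarrow S_4
\]
is then injective, as one sees from the terms of degree two in $x_{b+1},\dots,x_n$. Thus $\dim PS_2\geq(0.81+o(1))ep>gp$. This contradicts Lemma~\ref{lem:contact}(4).

Now suppose that $p\leq0.265\,e$ for infinitely many $n$. Along a subsequence, $p/e$ converges to a point of $[0.01,0.265]$. The variety $Y$ is an invariant family of curvature type and rank at most $p$. By Lemma~\ref{lem:contact}(1), its dimension is at least $p(e-g)=(1-\alpha+o(1))pe$. This contradicts Proposition~\ref{prop:curvature}.
\end{proof}

\begin{proposition}[Special functionals have small rank]\label{prop:cokernel}
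Let $n$ be sufficiently large. For every $h\in S_4^*$, the following hold.
\begin{enumerate}
\item If $t(h)=0$, then $h=0$. If $t(h)\leq2$, then $h\in C_3$.
\item If $s(h)=1$ and $t(h)\leq0.313\,e$, then $h$ has rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be the rank of $h$ and let $t=t(h)$. Corollary~\ref{cor:count} and Proposition~\ref{prop:small} give
\begin{equation}\label{eq:basic}
(g-t)(\rho-t)\leq\dim C_\rho\leq\bigl(\tfrac14+o(1)\bigr)e\rho .
\end{equation}
Since $\alpha/2>1/4$, this is impossible when $t\leq2$ and $\rho-t\geq\rho/2>0$. This proves (1).

Suppose that (2) fails for infinitely many $n$. Along a subsequence, $\rho/e\to x$ and $t/e\to\tau$. Since $2t-1\leq\rho$, we have $\tau\leq\min\{x/2,\,0.313\}$.

Assume first that $x=0$. Then $g-t=(\alpha+o(1))e$ and $\rho-t\geq(\rho-1)/2$. Since $7\alpha/16>1/4$, inequality \eqref{eq:basic} gives $\rho\leq7$ for large $n$. Proposition~\ref{prop:small} then gives $\dim C_\rho\leq343n<g-t$, so \eqref{eq:basic} forces $\rho=t$. Together with $2t-1\leq\rho$, this gives $\rho=1$, a contradiction.

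Assume now that $x>0$. Dividing the inequality of Corollary~\ref{cor:count} by $N$ and using Proposition~\ref{prop:quartic}, we obtain
\[
\Lambda(x,\tau):=6(\alpha-\tau)(x-\tau)+3\tau^2\leq\Phi(x).
\]
In the admissible range, $\partial\Lambda/\partial\tau=6(3\tau-\alpha-x)<0$. We may therefore take $\tau=\min\{x/2,\,0.313\}$. Note that
\[
\Lambda(x,x/2)=3\alpha x-\tfrac34x^2=1-3(\alpha-x/2)^2 .
\]
There are three ranges to consider.
\begin{itemize}
\item If $0<x\leq\alpha$, then $\Lambda(x,x/2)\geq\frac94\alpha x>(3-\sqrt3)x=\Phi(x)$.
\item If $\alpha\leq x\leq0.626$, then $\Lambda(x,x/2)>\Phi(x)$ is equivalent to $1-x>\sqrt2\,(\alpha-x/2)$. The difference of the two sides decreases with $x$. At $x=0.626$, the left side is $0.374$ and the right side is less than $0.3739$.
\item If $x\geq0.626$, then $\Lambda(x,0.313)$ is linear in $x$, with slope $6(\alpha-0.313)>1.5$. The slope of $\Phi$ is at most $3-\sqrt3$, so the strict inequality at $0.626$ persists.
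\end{itemize}
In each range we have reached a contradiction.
\end{proof}

\subsection{The Full Support Theorem}

\begin{theorem}[Full Support Theorem]\label{thm:support}
Let $n$ be sufficiently large, let $g\in\{g_n,g_n+1\}$, and let $G\in\Gr(g,S_2)$ be general. If $\cQ_G\neq0$, then a general $Q\in\cQ_G$ has support $G$, and $\mu_G$ is surjective.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{lem:contact}, and suppose that $P\neq G$. Since $\alpha-0.265<0.313$, Proposition~\ref{prop:kernel} gives $\dim G/P\leq0.313\,e$. For $z\in S_1^*$, let $\ev_z\in S_2^*$ be evaluation at $z$, and let $I_z\subseteq S_2$ be its kernel.

\emph{The support is the hyperplane of a point.} Let $0\neq\lambda\in(G/P)^*$. By Lemma~\ref{lem:contact}(3), there is $h\in(PS_2)^\perp$ such that $h(uv)=\lambda(u)\lambda(v)$ for all $u,v\in G$. Then $s(h)=1$ and $t(h)\leq\dim G/P$. By Proposition~\ref{prop:cokernel}(2), there is $\ell\in S_2^*$ with $h(uv)=\ell(u)\ell(v)$ for all $u,v\in S_2$. The identities $\ell(ab)\ell(cd)=\ell(ac)\ell(bd)$ say that $\ell$ has rank one as a form on $S_1$. Hence $\ell=\ev_z$ for some $z$, and $\lambda=\pm\ev_z|_G$.

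Thus the linear space $\PP((G/P)^*)$ lies in the image of the map $\PP^{n-1}\to\PP(G^*)$ defined by $G$. This map is a closed embedding, because $G$ is general and $g\geq2n$. Every curve in its image has even degree, so the image contains no line. It follows that $p=g-1$ and $P=G\cap I_z$ for a unique point $[z]$. This point depends rationally on $(G,Q)\in\cY$, so near our general pair we may choose $z$ holomorphically.

\emph{Differentiation.} Let $\Sigma=\{(b_1,\dots,b_p)\in S_2^p\mid\sum f_ib_i=0\}$, and take $(b_i)\in\Sigma$. By Lemma~\ref{lem:contact}(2), the element $2\sum f_i\odot b_i$ is the derivative of $Q$ along a curve in $\cY$. Along this curve, the contraction of $Q$ with $\ev_z$ vanishes identically. Differentiating, and using $f_i(z)=0$, we obtain
\[
\sum_i\bigl(b_i(z)+(df_i)_z(\dot z)\bigr)f_i=0 .
\]
So $(b_i(z))_i$ lies in the image of the Jacobian matrix of $(f_1,\dots,f_p)$ at $z$, which has dimension at most $n$. The quotient $PS_2/PI_z$ is isomorphic to the cokernel of the evaluation map $\Sigma\to\C^p$. Hence
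\[
\dim(PI_z)^\perp\geq p-n .
\]

On the other hand, let $h\in(PI_z)^\perp$. For $f\in P$, the functional $v\mapsto h(fv)$ is a multiple of $\ev_z$. Since $P$ is a hyperplane of $G$, we get $t(h)\leq2$. By Proposition~\ref{prop:cokernel}(1), the space $(PI_z)^\perp$ lies in $C_3$. Proposition~\ref{prop:small} now gives $g-1-n\leq27n$, which is false for large $n$.

We have proved that $P=G$. Lemma~\ref{lem:contact}(4) gives $G^2=GS_2$. A functional $h$ that annihilates $GS_2$ has $t(h)=0$, so it vanishes by Proposition~\ref{prop:cokernel}(1). Hence $G^2=S_4$.
\end{proof}

\subsection{Maximal rank, solvability, and uniqueness}

\begin{theorem}[Products of general forms]\label{thm:products}
For all sufficiently large $n$, the map $\Sym^2G\to S_4$ has maximal rank for a general subspace $G\subseteq S_2$ of any dimension. More generally, for all but finitely many pairs $(n,d)$, a general $g$-dimensional subspace $G\subseteq S_d$ satisfies
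\[
\dim G^2=\min\left\{\binom{g+1}{2},\ \binom{n+2d-1}{2d}\right\}
\]
for every $g\leq\dim S_d$.
\end{theorem}

\begin{proof}
Let $d=2$. For $g\in\{g_n,g_n+1\}$, Theorem~\ref{thm:support} says that $\mu_G$ is injective or surjective. By the definition of $g_n$, it is therefore injective for $g=g_n$ and surjective for $g=g_n+1$. Injectivity passes to smaller subspaces, surjectivity passes to larger ones, and both are open conditions. This proves the first assertion.

The cases $d=1$ and $n=1$ are trivial. Corollary~\ref{cor:higher} covers all but finitely many pairs with $n\geq2$ and $d\geq3$.
\end{proof}

\begin{theorem}[The generic rank of the Gauss equation]\label{thm:main}
There is an integer $n_0$ such that the following hold for all $n\geq n_0$ and $1\leq r\leq\binom{n+1}{2}$.
\begin{enumerate}
\item The closure of the image of $\gamma_r$ has dimension
\[
\min\left\{r\binom{n+1}{2}-\binom r2,\ \frac{n^2(n^2-1)}{12}\right\}.
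\]
In particular, $\gamma_r$ is dominant if and only if $r\geq r_n$, where $r_n$ is given by \eqref{eq:rn}.
\item For general $H$, the fibre of $\gamma_r$ through $H$ is a single $\mathrm O(r)$-orbit if and only if $r<r_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Lemma~\ref{lem:duality}, Theorem~\ref{thm:products} and generic smoothness.

Let $r<r_n$ and let $H$ be general. Let $F$ be the span of the $H_i$, and put $G=F^\perp$. Then $\dim G\geq g_n+1$. By Theorem~\ref{thm:support}, a general $(g_n+1)$-dimensional subspace of $G$ is the support of an element of $\cQ_G$. Hence the supports of the elements of $\cQ_G$ span $G$.

The tensor $\gamma_r(H)$ is a smooth point of the closure of the image, with tangent space $\Gamma(F\odot S_2^*)$. Suppose that $\gamma_r(H')=\gamma_r(H)$, and let $F'$ be the span of the $H_i'$. The image $\Gamma(F'\odot S_2^*)$ of the differential at $H'$ lies in this tangent space. So every $Q\in\cQ_G$ annihilates $F'\odot S_2^*$, which means that $F'$ annihilates the support of $Q$. It follows that $F'\subseteq G^\perp=F$.

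Write $H'_i=\sum_jA_{ij}H_j$. By (1), the map $\Gamma$ is injective on $F\odot S_2^*$, and hence on $\Sym^2F$. Thus $\sum H'_i\odot H'_i=\sum H_i\odot H_i$, that is, $A\in\mathrm O(r)$.

It remains to treat $r\geq r_n$. The equality $\binom{g_n+1}{2}=N$ can be written as
\[
3(2g_n+1)^2=(n^2+3n+1)^2+2 .
\]
The quartic on the right has distinct roots, so the corresponding affine curve has genus one. By Siegel's theorem \cite{Sie}, it has finitely many integral points. For large $n$ we therefore have $\binom{g_n+1}{2}<N$, and hence $re-\binom r2>\dim\cK_n$ for $r_n\leq r\leq e$. Every nonempty fibre of $\gamma_r$ then has dimension greater than $\binom r2=\dim\mathrm O(r)$.
\end{proof}

\begin{remark}[Real submanifolds]
Real points are Zariski dense, and every real $H$ is the second fundamental form at the origin of a quadratic graph. Let $n\geq n_0$. The curvature tensors of $n$-dimensional submanifolds of $\R^{n+r}$ satisfy a nontrivial polynomial identity if $r<r_n$, and they fill a set with nonempty interior if $r\geq r_n$. For $r<r_n$, a general real second fundamental form is determined by its curvature up to a real orthogonal transformation of the normal space, since the matrix $A$ in the proof is then real.
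\end{remark}

\end{document}
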